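\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Lax pairs of discrete Painlev\'e equations: the converse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

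\begin{abstract}
We determine which second-order birational difference equations can have an isomonodromic Lax pair, and which kinds of spectral problem can occur. If the dependent variables cannot all be gauged away from the spectral problem, then the equation is linearizable, or preserves a pencil of curves of genus one, or is one of Sakai's discrete Painlev\'e equations. In the last case the group carrying the spectral parameter is isogenous to the Jacobian of the anticanonical curve, and the spectral shift is commensurable with the step of the equation. In particular, the elliptic Painlev\'e equation has no such Lax pair rational in the spectral parameter, and no $q$-Painlev\'e equation has one of differential type. The size of the matrices, their singularities and their dependence on time are arbitrary.
\end{abstract}

\subjclass[2020]{14E07, 14J26, 34M56, 39A13, 39A36}
\keywords{Discrete Painlev\'e equation; Lax pair; fake Lax pair; generalized Halphen surface; degree growth}
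\maketitle

\section{Introduction}
This paper treats the converse of the problem of constructing Lax pairs of discrete Painlev\'e equations. We start from an arbitrary second-order birational difference equation that has a Lax pair, and we ask what the equation and its spectral problem can be.

Joshi and Nakazono \cite{JN} derived a single $q$-difference spectral problem for three equations on the $A_5^{(1)}$-surface. It is more regular than those obtained by degeneration, so an equation may have Lax pairs quite unlike the first ones found for it. Two questions arise. Can a Lax pair lead to a second-order equation outside Sakai's classification \cite{Sakai}? Can an equation in that classification have a spectral problem of an unexpected kind? For example, can the elliptic Painlev\'e equation be written with large matrices that are rational in the spectral parameter?

We show that both answers are negative, once we set aside fake Lax pairs and equations that reduce to linear or first-order ones. The answer to the second question is summarized in the following table, where $D$ is the anticanonical curve of Sakai's surface.
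\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Discrete type&$\Pic^0(D)$&Possible spectral problems\rule[-.5em]{0em}{1.6em}\\
\hline
Elliptic&elliptic curve&difference, on an isogenous elliptic curve\rule[-.5em]{0em}{1.6em}\\
\hline
Multiplicative&$\bbG_m$&$q$-difference\rule[-.5em]{0em}{1.6em}\\
\hline
Additive&$\bbG_a$&differential or additive difference\rule[-.5em]{0em}{1.6em}\\
\hline
\end{tabular}
\end{center}

\subsection{Difference equations and Lax pairs}\label{sub:setting}
Let $k$ be an algebraically closed field of characteristic zero with an automorphism $T$. We regard $k$ as the field of coefficients and $T$ as the time shift. For example, $k$ may be the algebraic closure of the field of all meromorphic functions of $t$, with $t\mapsto t+1$. A \emph{difference equation of order $d$} is an extension of $T$ to an automorphism of $F=k(u_1,\dots,u_d)$, that is, a birational system
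\begin{equation}\label{eq:system}
 T(u_i)=R_i(u_1,\dots,u_d),\qquad i=1,\dots,d.
\end{equation}
We fix an algebraic closure $\Omega$ of $F$ and an algebraically closed field $\Omega'$ of infinite transcendence degree over $\Omega$, and we extend $T$ to both.

The spectral parameter lies on a curve $C$, whose function field carries an operator $\theta$ of one of four kinds:
\begin{itemize}
\item[(D)] $C=\bbP^1$ and $\theta=d/dx$;
\item[(A)] $C=\bbP^1$ and $\theta(f)(x)=f(x+1)$;
\item[(M)] $C=\bbP^1$ and $\theta(f)(x)=f(qx)$, where $q\neq0$ is not a root of unity;
\item[(E)] $C$ is an elliptic curve $y^2=x^3+ax+b$ and $\theta(f)(p)=f(p+\delta)$, where $\delta$ is a point of infinite order.
\end{itemize}
The constants $q$, $a$, $b$ and the coordinates of $\delta$ belong to $k$ and are fixed by $T$. In the three difference cases we write $\theta(f)=f\circ\tau$, where $\tau$ is the translation by an element $\delta$ of the \emph{spectral group} $\bbG$. Thus $(\bbG,\delta)$ is $(\bbG_a,1)$, $(\bbG_m,q)$ or $(C,\delta)$. We let $T$ fix $x$ and $y$, so that it commutes with $\theta$.

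A \emph{Lax pair} of Equation \eqref{eq:system} is a pair of linear systems
\begin{equation}
 \theta(\phi)=A\phi,\qquad T(\phi)=B\phi,
\end{equation}
where $A$ and $B$ are $N\times N$ matrices over $F(C)$ that satisfy the compatibility condition
\begin{equation}\label{eq:compat}
 T(A)=B[A].
\end{equation}
Here $B$ is invertible, $A$ is invertible in the difference cases, and the gauge action is
\begin{equation}
 G[A]=\begin{cases}
 \theta(G)G^{-1}+GAG^{-1}&\text{in case (D)},\\
 \theta(G)AG^{-1}&\text{in the other cases}.
 \end{cases}
\end{equation}
Condition \eqref{eq:compat} alone says nothing about the equation, since it holds for $A=G[I]$ and $B=T(G)G^{-1}$ with any $G$. Following an idea of Butler and Hay \cite{BH}, we discard whatever can be gauged away.

\begin{definition}
A \emph{field of definition} of $A$ is an algebraically closed field $L$, with $k\subset L\subset\Omega'$, such that $G[A]$ has entries in $L(C)$ for some $G\in GL_N(\Omega'(C))$. By Lemma \ref{lem:field} there is a smallest one, $\Omega_A$. Its elements are called \emph{essential}. The Lax pair is \emph{fake} if $\Omega_A=k$, and \emph{genuine} otherwise. It is \emph{faithful} if $u_1,\dots,u_d$ are all essential.
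\end{definition}

So a Lax pair is genuine as soon as its spectral problem cannot be made independent of the dependent variables. The Lax pairs of \cite{JN} are faithful (Example \ref{ex:JN}).

By a \emph{Sakai surface} we mean a smooth projective rational surface $Y$ over $k$ with an effective anticanonical divisor $D=\sum m_iD_i$ such that
\begin{equation}\label{eq:sakai}
 D\cdot D_i=0\ \text{ for all } i,\qquad h^0(Y,\cO(mD))=1\ \text{ for all } m\geq0.
\end{equation}
The curve $D$ is connected and is of one of Kodaira's types. The group $J=\Pic^0(D)$ is an elliptic curve if $D$ is smooth, is $\bbG_m$ if $D$ is a nodal rational curve or a cycle of rational curves, and is $\bbG_a$ otherwise \cite{Sakai}. These are the elliptic, multiplicative and additive types. We call
\begin{equation}
 \nu=\cO(D)|_D\in J
\end{equation}
the \emph{step}. It has infinite order. Indeed, \eqref{eq:sakai} and the Riemann--Roch theorem give $H^1(Y,\cO(mD))=0$ for $m\geq0$, so $\cO(mD)|_D$ has no non-zero section for $m\geq1$.

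\begin{definition}
An equation of order two is a \emph{discrete Painlev\'e equation} if $F$ is the function field of a Sakai surface $Y$, the map $T$ is induced by an automorphism of the scheme $Y$, and its action on $\Pic(Y)$ has infinite order.
\end{definition}

This automorphism is semilinear over $k$: it is an isomorphism between the surfaces at two consecutive times. The definition covers the translations of Sakai's affine Weyl groups and their projective reductions, whenever the step has infinite order. It is stable under enlarging the coefficient field $k$.

\subsection{Main results}
The first result describes the equations that can have a Lax pair.

\begin{theorem}\label{thm:class}
Suppose that a difference equation of order two has a genuine Lax pair. Then one of the following holds.
\begin{enumerate}
\item[(i)] The equation is linearizable: in suitable generators $v,w$ of $F$ over $k$, some iterate $T^e$ is projective linear or is a cascade of Riccati equations,
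\[
 T^e(v)=\frac{\alpha_1v+\alpha_2}{\alpha_3v+\alpha_4},\qquad
 T^e(w)=\frac{\beta_1w+\beta_2}{\beta_3w+\beta_4},\qquad \alpha_i\in k,\quad \beta_i\in k(v).
\]
\item[(ii)] The equation preserves a Halphen pencil of curves of genus one.
\item[(iii)] The equation is a discrete Painlev\'e equation.
\end{enumerate}
\end{theorem}

In all three cases the degrees of the iterates grow at most quadratically. Hence a second-order equation of positive algebraic entropy, such as that of Hietarinta and Viallet \cite{HV}, has only fake Lax pairs. Cases (i) and (ii) cannot be omitted, because a first integral $I\in F\setminus k$ gives the genuine scalar pair $A=I$, $B=1$.

The second result shows that the type and the step of the equation can be read from any genuine Lax pair.

\begin{theorem}\label{thm:type}
Consider a discrete Painlev\'e equation, with group $J$ and step $\nu$, and a genuine Lax pair of it.
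\begin{enumerate}
\item[(a)] If the spectral problem is of kind {\rm (A)}, {\rm (M)} or {\rm (E)}, then there are an isogeny $\psi:\bbG\to J$ and an integer $l\neq0$ such that $\psi(\delta)=l\nu$.
\item[(b)] If the spectral problem is of kind {\rm (D)}, then $J=\bbG_a$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The following statements hold for every size $N$ and every coefficient field $k$.
\begin{enumerate}
\item Every Lax pair of kind {\rm (D)}, {\rm (A)} or {\rm (M)} of an elliptic Painlev\'e equation is fake. The spectral curve of a genuine Lax pair is isogenous to $D$.
\item Every genuine Lax pair of a multiplicative Painlev\'e equation is of kind {\rm (M)}, and its base $q$ and the step $\nu\in k^\ast$ are multiplicatively dependent.
\item Every genuine Lax pair of an additive Painlev\'e equation is of kind {\rm (D)} or {\rm (A)}.
\end{enumerate}
\end{corollary}

The passage from the Lax pair to the surface rests on an estimate that holds in every order. For $f\in F$, let $\deg f$ be the larger of the degrees in $u_1,\dots,u_d$ of its numerator and denominator in lowest terms.

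\begin{theorem}\label{thm:growth}
For every Lax pair of Equation \eqref{eq:system} and every essential $f\in F$, we have $\deg T^n(f)=O(n^2)$. In particular, an equation of any order with a faithful Lax pair has zero algebraic entropy.
\end{theorem}

The proofs of Theorems \ref{thm:growth}, \ref{thm:class} and \ref{thm:type} occupy \S\ref{sec:growth}, \S\ref{sec:class} and \S\ref{sec:type}, respectively. The spectral problem may be reducible, resonant or irregular, and its singular points may depend on the $u_i$. No particular form of $B$ is assumed.

\begin{remark}
Some Lax pairs satisfy \eqref{eq:compat} only up to a scalar factor, or have matrices that are rational on $C$ only up to a scalar factor. Their action by conjugation on $N\times N$ matrices is a Lax pair in the above sense, and the theorems apply to it.
\end{remark}

\subsection{Background}
Lax pairs of discrete Painlev\'e equations go back to the Schlesinger transformations of Jimbo and Miwa \cite{JM} and to the $q$-difference deformation problems of \cite{PNGR,JS}. Sakai posed the problem of finding Lax forms for the remaining equations of his list \cite{SakaiP}. They were obtained for additive equations in \cite{AB,Boalch}, for degenerate multiplicative equations in \cite{Murata}, and for the elliptic equation in \cite{Yamada,RainsI,OR}; see \cite{KNY} for a survey. Arinkin and Borodin \cite{AB} identified Sakai surfaces with certain moduli spaces of difference connections, and Rains \cite{RainsH} developed a general theory of such moduli spaces. These works construct particular families of spectral problems. They do not restrict the Lax pairs that have not been constructed.

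Any general restriction must take account of fake Lax pairs. These were exhibited by Calogero and Nucci \cite{CN}, and Butler and Hay \cite{BH} showed that some published Lax pairs of discrete equations, including one of a $q$-Painlev\'e equation, are fake.

A different approach to integrability uses the growth of degrees \cite{BV}. Takenawa \cite{Takenawa} proved that this growth is at most quadratic for Sakai's equations. Autonomous plane maps of slow growth were classified by Gizatullin \cite{Giz} and by Diller and Favre \cite{DF}. Mase \cite{Mase} proved that a non-autonomous plane map with a space of initial conditions, unbounded degrees and zero entropy is a discrete Painlev\'e equation. Theorem \ref{thm:class} assumes neither a space of initial conditions nor a bound on the degrees, and its proof combines Theorem \ref{thm:growth} with the method of \cite{DF}. We know of no earlier result of the kind of Theorem \ref{thm:type}.

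We borrow several other tools. Deformations are described by modifications of vector bundles, as in \cite{AB}. The comparison of the two ends of an orbit is standard for linear difference equations; see \cite{vH}. The slope decomposition goes back to Dieudonn\'e and Manin, and the growth rate in \S\ref{sub:diff} is a version of Katz's invariant; see \cite{Kedlaya} for both.

\subsection{Plan of the paper}
In \S\ref{sec:growth} we study lattices on the spectral curve and bound the degrees. In \S\ref{sec:class} we build the surface from this bound. In \S\ref{sec:type} we view the spectral problem as a family of vector bundles on that surface, and we obtain the isogeny by restricting the family to $D$. We close in \S\ref{sec:remarks} with some open questions.

\section{The degree growth of equations with a Lax pair}\label{sec:growth}

\subsection{Essential functions}
In this section, we construct the field $\Omega_A$ and compute it for the regular spectral problem of \cite{JN}.

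\begin{lemma}\label{lem:field}
There is a smallest field of definition $\Omega_A$. It is contained in $\Omega$ and satisfies $T(\Omega_A)=\Omega_A$. If the Lax pair is genuine, then $\Omega_A$ contains an element of $F\setminus k$.
\end{lemma}

\begin{proof}
Choose a field of definition $L$ of least transcendence degree $r$ over $k$, and a gauge transform $A'$ of $A$ over $L(C)$. Let $z=(z_i)$ be the coefficients of numerators and denominators of its entries. Then $L$ is the algebraic closure of $k(z)$. Let $L'$ be another field of definition, and write $A'=G[A'']$ with $A''$ over $L'(C)$.

Suppose that $z_1\notin L'$. Consider the $L'$-algebra generated by $z$ and the coefficients of $G$. Invert finitely many of its elements, so that all denominators and $\det G$ remain non-zero at every $L'$-point. On these points $z_1$ takes all but finitely many values, so at one of them it takes a value in $k$. At that point we get a gauge transform of $A''$ whose coefficients form a proper specialization of $z$ over $k$. They have transcendence degree less than $r$, which is a contradiction. Hence $L\subset L'$.

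Put $\Omega_A=L$. Taking $L'=\Omega$ gives $\Omega_A\subset\Omega$. By \eqref{eq:compat}, $T(\Omega_A)=\Omega_{T(A)}=\Omega_A$. Likewise $\Omega_A$ is stable under the Galois group of $\Omega$ over $F$. So the minimal polynomial over $F$ of an element of $\Omega_A\setminus k$ has coefficients in $\Omega_A\cap F$, and they are not all in $k$.
\end{proof}

\begin{proposition}\label{prop:regular}
In case {\rm (M)}, let $A=A^{(0)}+A^{(1)}x+\dots+A^{(m)}x^m$ with $A^{(0)}$ and $A^{(m)}$ invertible. Suppose that no ratio of two zeros of $\det A$, of two eigenvalues of $A^{(0)}$, or of two eigenvalues of $A^{(m)}$ equals $q^j$ with $j\geq1$. Then every derivation $\xi$ of $\Omega'$ over $\Omega_A$ satisfies $\xi(A)=AU-UA$ for a matrix $U$ independent of $x$. In particular, the traces of all products of the $A^{(i)}$ are essential.
\end{proposition}

\begin{proof}
Choose $G$ with $\xi(G[A])=0$ and put $U=G^{-1}\xi(G)$. Then
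\[
 \xi(A)=A(x)U(x)-U(qx)A(x),
\]
and the left-hand side is a polynomial of degree at most $m$. Suppose that $z$ and $q^jz$, $j\geq0$, are the first and last poles of $U$ in an orbit other than $0$ and $\infty$. Then $\det A$ vanishes at $q^{-1}z$ and at $q^jz$, which is excluded. A pole of order $j$ at $0$ with leading coefficient $U_0$ gives $A^{(0)}U_0=q^{-j}U_0A^{(0)}$, which is excluded too. The same argument applies at $\infty$, so $U$ is constant. Finally, an element killed by all such $\xi$ lies in $\Omega_A$.
\end{proof}

\begin{example}\label{ex:JN}
The spectral problem of \cite{JN} is
\[
 A=X(q,f_2)X(a_0a_2,f_0)X(a_0,f_1),\qquad
 X(a,f)=\begin{pmatrix}-\ii\lambda ax/f&1\\-1&-\ii afx/\lambda\end{pmatrix},
\]
where $a_0a_1a_2=q$, $f_0f_1f_2=\lambda^2$ and $F=k(f_0,f_1)$. Proposition \ref{prop:regular} applies for generic $a_0,a_1,a_2,\lambda\in k$. The matrices
\[
 A^{(0)}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
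 A^{(3)}=\ii qa_0^2a_2\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}
\]
are killed by $\xi$, so $U$ commutes with both and is scalar. Thus all coefficients of $A$ are essential. The kernel of $A(a_0^{-1})$ is spanned by ${}^t(f_1,\ii\lambda)$, so $f_1$ is essential. After removing the last factor we find $f_0$ in the same way. The three Lax pairs of \cite{JN} are therefore faithful.
\end{example}

\subsection{Heights}
In this section, we reduce the estimation of degrees to the search for a gauge transformation of small height.

For a finite tuple $a=(a_i)$ in $F$, put
\[
 h(a)=\sum_Z\deg(Z)\max_i\{0,-\ord_Z a_i\},
\]
where $Z$ runs over the prime divisors of $\bbP^d$. We extend $h$ to $\Omega$ in the usual way, by averaging over the extensions of each valuation. Then $h(f)=\deg f$ for $f\in F$. The ultrametric inequality and the product formula give two rules, valid for tuples of any length.
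\begin{itemize}
\item[(H1)] If each entry of $b$ is a polynomial over $k$ in the tuples $a^{(1)},\dots,a^{(l)}$, of degree at most $e_i$ in $a^{(i)}$, then $h(b)\leq\sum e_ih(a^{(i)})$.
\item[(H2)] A root of a non-zero polynomial with coefficient tuple $a$ has height at most $h(a)$.
\end{itemize}
Cramer's rule and (H1) give a third.
\begin{itemize}
\item[(H3)] If each equation of a homogeneous linear system in $m$ unknowns has height at most $H$, then the space of solutions has a basis of height at most $mH$.
\end{itemize}

Let $R$ be the ring $\Omega[x]$ or $\Omega[x,y]$ of functions on $C$ with no pole outside $\infty$, and let $R_m$ be the subspace with pole order at most $m$. The height of a finite family in $R$ is the height of the tuple of its coefficients in the basis $x^i$ or $x^i,x^iy$.

On the space $M=\Omega(C)^N$ of row vectors we define
\begin{equation}
 \bT(w)=T(w)B,\qquad
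 \Theta(w)=\begin{cases}\theta(w)+wA&\text{in case (D)},\\ \theta(w)A&\text{in the other cases}.\end{cases}
\end{equation}
Condition \eqref{eq:compat} says that $\bT$ and $\Theta$ commute. Applying them row by row to an invertible matrix $G$, we get
\begin{equation}\label{eq:gauge}
 \Theta(G)=G[A]\,G,\qquad (\bT^nG)[A]=T^n(G[A]).
\end{equation}

\begin{lemma}\label{lem:recover}
Let $W\subset M$ be a finite-dimensional $\Omega$-subspace and let $f\in\Omega_A$. There is a constant $c$, independent of $n$, with the following property. If $\bT^nW$ contains the rows of an invertible matrix $G=V/Q$, where $Q$ and the entries of $V$ lie in $R$, then
\[
 h(T^n f)\leq c\,\bigl(h(V,Q)+1\bigr).
\]
\end{lemma}

\begin{proof}
Let $G_0$ run over the invertible matrices with rows in $W$. The entries of $G_0[A]$ have bounded degree on $C$, so they are quotients of elements of $R_m$ for a fixed $m$. The pairs $(G_0,z)$, where $z$ lists the coefficients of such numerators and denominators, form a scheme of finite type over $\Omega$. At the generic point of any subvariety, $f$ is algebraic over $k(z)$, because it is essential. By Noetherian induction there are finitely many polynomials $P_i$ over $k$ such that, for every pair $(G_0,z)$, one of the $P_i(z,\cdot)$ is non-zero and vanishes at $f$.

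Now take $G_0=\bT^{-n}G$. By \eqref{eq:gauge}, each entry of $G[A]$ has the form $a'/b'$ with $a',b'\in R_m$. By (H1) it also has the form $a/b$ with $a,b\in R$ and $h(a,b)=O(h(V,Q)+1)$; here we use that $\theta$ maps monomials into $k(C)$. The relation $ab'=a'b$ is a linear system in a bounded number of unknowns. By (H3) we can therefore choose the tuple $z$ of coefficients of all the $a',b'$ with $h(z)=O(h(V,Q)+1)$. The tuple $T^{-n}(z)$ represents $G_0[A]$. Hence $T^nf$ is a root of one of the non-zero polynomials $(T^nP_i)(z,\cdot)$, and we conclude by (H1) and (H2).
\end{proof}

\subsection{Lattices on the spectral curve}\label{sub:lattices}
In this section, we construct a vector bundle in $M$ whose images under $\bT^n$ can be described without iterating the nonlinear equation.

A \emph{lattice} at $p\in C(\Omega)$ is a free $\cO_p$-submodule of rank $N$ of $M$; the \emph{standard} one is $\cO_p^N$. Lattices correspond to lattices over the completion of $\cO_p$. A \emph{bundle} is a family of lattices $E=(E_p)$ that are standard for almost all $p$. Its space of sections $H^0(E)=\bigcap E_p$ is finite-dimensional. The operator $\bT$ maps lattices at $p$ to lattices at $T(p)$, and bundles to bundles.

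We use the slope decomposition in the following form (cf.\ \cite[Chapter 14]{Kedlaya}).

\begin{lemma}\label{lem:slope}
Let $L$ be a complete discretely valued field with an isometric automorphism that fixes a uniformizer $t$. Let $\Phi$ be a semilinear bijection of a finite-dimensional $L$-space $V$. Then there are $e\geq1$, a decomposition $V=\bigoplus_{\mu\in\bbZ}V_\mu$ and lattices $\Lambda_\mu\subset V_\mu$ such that $\Phi^e\Lambda_\mu=t^\mu\Lambda_\mu$.
\end{lemma}

\begin{proof}
For each vector $v$ of a basis, take the shortest relation $\Phi^rv=\sum_{i<r}a_i\Phi^iv$. Let $\mu/e$ be the least of all the numbers $\ord(a_i)/(r-i)$. Over $L(t^{1/e})$ the operator $t^{-\mu/e}\Phi$ has bounded powers. It is not topologically nilpotent, because the relation that attains the minimum has a non-trivial reduction. Hence $t^{-\mu}\Phi^e$ preserves a lattice $\Lambda\subset V$ and is not nilpotent on $\Lambda/t\Lambda$. Fitting's lemma, applied to all $\Lambda/t^j\Lambda$, splits off a non-zero summand on which this operator is bijective. We conclude by induction on the dimension.
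\end{proof}

In the difference cases let $S$ be the set of fixed points of $\tau$. In case (D) let $S$ consist of $\infty$ and the finite points at which no lattice is stable under $\Theta$. The set $S$ is finite and is permuted by $T$. Since $T(\Omega_A)=\Omega_A$, it is enough to prove Theorem \ref{thm:growth} for a power of $T$. In the rest of \S\ref{sec:growth} we replace $T$ by a power whenever convenient. In particular, we assume that $T$ fixes each point of $S$.

\subsubsection*{Points outside $S$ in case {\rm (D)}}
Let $E_p$ be a $\Theta$-stable lattice. It is unique, because its completion is spanned by the formal solutions of $\Theta(w)=0$. Hence $(\bT^nE)_p=E_p$ for all $n$, and $E_p$ is standard unless $p$ is a pole of $A$.

\subsubsection*{Points outside $S$ in the difference cases}
For $l\in\bbZ$ write $\Theta^l(w)=\theta^l(w)A_l$. The matrix $A_l$ is a product of $|l|$ consecutive shifts of $A$ or of $A^{-1}$. The orbit of $p$ is infinite, so the lattices
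\begin{equation}\label{eq:pm}
 L_p^{\pm}=\Theta^{l}\bigl(\cO^N_{\tau^lp}\bigr)=\cO_p^NA_l,\qquad \pm l\gg0,
\end{equation}
do not depend on $l$. They satisfy $\Theta L^\pm_{\tau p}=L^\pm_p$. They also satisfy $\bT L_p^\pm=L^\pm_{T(p)}$, because $B$ is regular and invertible far out on each orbit.

The orbits on which $L^+\neq L^-$ contain a pole of $A$ or $A^{-1}$. So they are finite in number, and they are permuted by $T$. We may assume that they have representatives $p_i$ with $T(p_i)=\tau^{e_i}(p_i)$. At $p=\tau^jp_i$ we put $E_p=L^+_p$ if $j\geq0$ and $E_p=L^-_p$ if $j<0$. On the other orbits we put $E_p=L_p^+=L_p^-$. Almost all of these lattices are standard. We have $(\bT^nE)_p=E_p$ on the other orbits, and
\begin{equation}\label{eq:cut}
 (\bT^nE)_{p}=\begin{cases}L_p^+&\text{if } j\geq ne_i,\\ L_p^-&\text{if } j<ne_i,\end{cases}\qquad p=\tau^jp_i.
\end{equation}
Thus $(\bT^nE)_p$ is standard except at $O(n)$ points, which lie in finitely many fixed orbits. At each of these points it equals $\cO_p^NA_l$ with $|l|=O(n)$. Its elements have poles of bounded order, because only a bounded number of the factors of $A_l$ have a pole at $p$.

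\subsubsection*{Points of $S$}
Let $t$ be $x-p$ or $1/x$. Apply Lemma \ref{lem:slope} to $\bT$ on $\Omega((t))^N$; we may assume that $e=1$. Let $E_p$ correspond to $\bigoplus\Lambda_\mu$. Then
\begin{equation}\label{eq:atS}
 (\bT^nE)_p\quad\text{corresponds to}\quad\bigoplus_\mu t^{n\mu}\Lambda_\mu .
\end{equation}
Write the projection onto $V_\mu$ as $w\mapsto w\Pi_\mu$.

\begin{lemma}\label{lem:series}
The first $m$ Laurent coefficients of $\Pi_\mu$ form a tuple of height $O(m)$.
\end{lemma}

\begin{proof}
The operator $\Theta$ lowers orders by a bounded amount. For $0\neq v\in V_\mu$ we get
\[
 \ord(\bT^n\Theta v)=\ord(\Theta\bT^nv)\geq n\mu-O(1)\qquad\text{for all } n\in\bbZ.
\]
Letting $n\to\pm\infty$, we see that $\Theta v$ has no component in $V_{\mu'}$ for $\mu'\neq\mu$. So the projection commutes with $\Theta$. This means that $\theta(\Pi_\mu)=A\Pi_\mu-\Pi_\mu A$ in case (D), and $\theta(\Pi_\mu)=A\Pi_\mu A^{-1}$ otherwise.

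Let $\nabla$ be $t\,d/dt$, $t^{-1}(1-\theta)$ or $\theta$ in cases (D), (A) or (M), respectively. (In case (E) the set $S$ is empty.) Then
\[
 \nabla t^j\in\lambda_jt^j+t^{j+1}k[[t]],
\]
where the numbers $\lambda_j=j$ or $q^{\pm j}$ are pairwise distinct. The entries of $\Pi_\mu$ span a finite-dimensional $\nabla$-stable space over $\Omega(t)$. Hence each entry $z=\sum z_jt^j$ satisfies an equation $\sum b_i(t)\nabla^iz=0$, with $b_i\in\Omega[t]$ not all divisible by $t$.

Let $b$ be the tuple of coefficients of the $b_i$, and put $\chi_j=\sum b_i(0)\lambda_j^i$. For large $j$ we have $\chi_j\neq0$, and $\chi_jz_j$ is a $k$-bilinear expression in $b$ and the preceding coefficients of $z$. Since $h(1/\chi_j)\leq h(b)$, rule (H1) shows that adjoining $z_j$ to the preceding coefficients raises the height by at most $2h(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
Choose $c_0$ such that $t^{c_0}\cO_p^N\subset E_p\subset t^{-c_0}\cO_p^N$ at all $p\in S$. Let $E^{(n)}$ be the bundle that equals $\bT^nE$ outside $S$ and is given at $p\in S$ by the conditions
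\[
 \ord_p(w\Pi_\mu)\geq n\mu-c_0\qquad\text{for all }\mu .
\]
By \eqref{eq:atS}, we have $\bT^nE\subset E^{(n)}\subset(\bT^nE)(2c_0S)$. Choose $c_1$ such that $H^0(E(c_1\infty))$ spans $M$ over $\Omega(C)$, and put
\[
 W=H^0\bigl(E(c_1\infty+2c_0S)\bigr),\qquad W_n=H^0\bigl(E^{(n)}(c_1\infty)\bigr).
\]
Then $W_n\subset\bT^nW$, and $W_n$ spans $M$.

The elements of $W_n$ have poles of order $O(n)$ at $S$, poles of bounded order at $O(n)$ further points, and no other poles. The coordinates of these points have bounded height, because $\tau^j$ is given by rational functions over $k$ of bounded degree. Hence every $w\in W_n$ has the form
\[
 w=v/Q,\qquad v\in R_m^N,\quad m=O(n),
\]
where $Q$ is a product of $O(n)$ factors $x-x(p)$ and $h(Q)=O(n)$. We include among the zeros of $Q$ all finite points where $E^{(n)}$ is not standard.

Regard the $O(n)$ coefficients of $v$ as unknowns. Membership in $W_n$ is a set of conditions $\ord_p(v\Pi)\geq e$ with $|e|=O(n)$, imposed at the zeros of $Q$ and at $\infty$. We claim that they are equivalent to linear equations of height $O(n)$ each.

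If $p\in S$, then $\Pi=\Pi_\mu$. The equations involve only the first $O(n)$ coefficients of $\Pi_\mu$ and the expansions at $p$ of $1,x,\dots,x^m$. The claim follows from Lemma \ref{lem:series}.

If $p\notin S$, then $\Pi$ is a fixed matrix or is $A_l^{-1}$ with $|l|=O(n)$. After clearing denominators factor by factor, we may suppose that $\Pi$ has entries in $R$, of degree $O(n)$ and height $O(n)$. At $p=\infty$ the equations say that certain coefficients of $v\Pi$ vanish. At a finite point they say that $\partial^i(v\Pi)(p)=0$ for $0\leq i<e$, where $\partial$ is $d/dx$ on $\bbP^1$ and $2y\,d/dx$ in case (E). Their coefficients are linear in those of $\Pi$ and of degree $O(n)$ in the coordinates of $p$. The claim follows from (H1).

By (H3), $W_n$ has a basis whose numerators $v$ have height $O(n^2)$. Some $N$ of its vectors are independent over $\Omega(C)$. Lemma \ref{lem:recover} now gives $h(T^nf)=O(n^2)$ for every $f\in\Omega_A$.\qed

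\section{The second-order equations with a Lax pair}\label{sec:class}
Throughout this section, $d=2$ and the Lax pair is genuine. By Lemma \ref{lem:field} and Theorem \ref{thm:growth}, there is $f\in F\setminus k$ with $\deg T^nf=O(n^2)$.

On a smooth projective model $X$ of $F$, the automorphism $T$ defines a birational self-map $\varphi$ that is semilinear over $k$. It is a $k$-birational map onto a conjugate of $X$, followed by an isomorphism of schemes. Such an isomorphism preserves intersection numbers, canonical classes and dimensions of linear systems. So the usual birational geometry of surfaces applies to $\varphi$. We write $\varphi=\pi_2\pi_1^{-1}$, where $\pi_1,\pi_2:Z\to X$ come from the minimal resolution of the graph, and we put $\varphi^*=\pi_{1*}\pi_2^*$.

\subsection{An invariant nef class}
In this section, we adapt the stabilization argument of \cite{DF} to the semilinear map $\varphi$.

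\begin{lemma}\label{lem:nef}
On some model $X$ there is a non-zero nef class $\eta\in\Pic(X)$ with $\pi_1^*\eta=\pi_2^*\eta$.
\end{lemma}

\begin{proof}
Among the models on which $f$ is a morphism to $\bbP^1$, choose $X$ so that the number $b$ of blow-ups in $\pi_1$ is least. Suppose that there is a chain of points $p_1,\dots,p_m$ with $p_{i+1}=\varphi(p_i)$, where $\varphi^{-1}$ is undefined at $p_1$ and $\varphi$ is undefined at $p_m$. Take a shortest one. Then the $p_i$ are distinct, and $\varphi$ is a local isomorphism at $p_i$ for $i<m$. Blow up $X$ at the $m$ points $p_i$, and blow up $Z$ at the $m-1$ points $\pi_1^{-1}(p_i)=\pi_2^{-1}(p_{i+1})$. Both $\pi_1$ and $\pi_2$ lift to the new surfaces. This lowers $b$, so there is no such chain.

Thus no iterate of $\varphi$ sends a curve to a point where $\varphi$ is undefined, and therefore $(\varphi^n)^*=(\varphi^*)^n$ on $\Pic(X)$. Let $a$ be the class of the polar divisor of $f$. Then $(\varphi^*)^na$ is the class of the polar divisor of $T^nf$. It is nef and non-zero. Its degree with respect to an ample class is $O(n^2)$, and hence so is its norm.

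By Kronecker's theorem, the eigenvalues of $\varphi^*$ on the lattice spanned by these classes are zero or roots of unity. So there is $e\geq1$ such that $(\varphi^*)^{en}a$ is a polynomial in $n$ for large $n$. Its leading coefficient is a non-zero nef rational class fixed by $(\varphi^*)^e$. Since $\varphi^*$ preserves nefness, a multiple of the sum of its images is a non-zero nef class $\eta\in\Pic(X)$ with $\varphi^*\eta=\eta$.

Finally, $\pi_2^*\eta=\pi_1^*\eta+E$ with $E$ exceptional for $\pi_1$. Taking squares gives $E^2=0$, so $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
Contract $(-1)$-curves orthogonal to $\eta$ until none is left. We obtain a model $Y$ to which $\eta$ descends. The relation $\pi_1^*\eta=\pi_2^*\eta$ remains true for the resolution $Z$ of $\varphi$ on $Y$.

We use the cone theorem for surfaces \cite[\S1.3]{KM}. The closed cone of curves is generated by its part where $K_Y\geq0$ and by extremal curves $\Gamma$. Each such $\Gamma$ is a $(-1)$-curve, a fibre of a $\bbP^1$-bundle structure on $Y$, or a line in $Y=\bbP^2$. In particular, $K_Y\cdot\Gamma\geq-3$.

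Suppose that $\eta\cdot\Gamma=0$ for one of these curves. Then $\Gamma$ is a fibre, and $\eta$ is proportional to it by the Hodge index theorem. So $\varphi$ preserves the ruling. Writing $F=k(v,w)$ with $v$ a coordinate on the base, we are in case (i).

Otherwise $K_Y+3\eta$ is nef. Put $P_i=\pi_i^*(K_Y+3\eta)$, and let $E_i$ be the relative canonical divisor of $\pi_i$. It is effective, and its support is the whole exceptional locus of $\pi_i$. We have $P_1+E_1=P_2+E_2$ in $\Pic(Z)$. Write $E_1-E_2=E_+-E_-$, with $E_\pm$ effective and without common components. If $E_+\neq0$, then
\[
 0>(E_+-E_-)\cdot E_+=(P_2-P_1)\cdot E_+=P_2\cdot E_+\geq0.
\]
Hence $E_+=0$, and $E_-=0$ by symmetry. So $\pi_1$ and $\pi_2$ contract the same curves, and $\varphi$ is an automorphism of $Y$.

Suppose that $\varphi^*$ has finite order, so that an iterate acts trivially on $\Pic(Y)$. If $Y=\bbP^2$, this iterate is projective linear. If not, $Y$ has a fibration by rational curves, and the iterate preserves it. We are again in case (i).

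Suppose finally that $\varphi^*$ has infinite order. Then it fixes no class of positive square, because the orthogonal complement of such a class is negative definite. So the sum of the invariant nef classes $\eta$ and $K_Y+3\eta$ has square zero, and the two classes are proportional. Since $K_Y$ is not nef on a rational surface, $-K_Y$ is a positive multiple of $\eta$. Thus $-K_Y$ is nef and $K_Y^2=0$. The Riemann--Roch theorem gives an effective anticanonical divisor $D$, and $D$ is orthogonal to each of its components.

If some multiple of $D$ moves, then its moving part is nef and orthogonal to $D$, hence proportional to $D$. It defines an invariant fibration, whose fibres have genus one by adjunction. This is case (ii). Otherwise $Y$ is a Sakai surface, and we are in case (iii).\qed

\section{The spectral problems of the discrete Painlev\'e equations}\label{sec:type}
Throughout this section, $T$ is a discrete Painlev\'e equation on $(Y,D)$ with a genuine Lax pair. We put $K=k(C)$ and regard $F(C)$ as the function field of the surface $Y_K$. From now on $M=F(C)^N$. The operator $\theta$ acts on $Y_K$ through $K$, and $\Pic(Y_K)=\Pic(Y)$. A curve on $Y_K$ is called \emph{constant} if it is defined over $k$.

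We now take lattices in $M$ along the prime divisors of $Y_K$. A family of lattices, almost all standard, defines a reflexive sheaf. This sheaf is a vector bundle, because $Y_K$ is a smooth surface. A lattice $\Lambda$ is called \emph{stable} if $\Theta\Lambda\subset\Lambda$ in case (D), and if $\Theta\Lambda=\Lambda$ in the other cases.

\subsection{Lattices on the Sakai surface}
In this section, we show that the spectral problem has a pole along $D$ that cannot be removed, and that its other poles near $D$ can be removed.

\begin{lemma}\label{lem:periodic}
A class $a\in\Pic(Y)$ with a finite $T$-orbit satisfies $a\cdot D=0$ and $h^0(a)\leq1$. Every finite set of irreducible curves disjoint from $D$ has a negative definite intersection matrix.
\end{lemma}

\begin{proof}
If $a\cdot D\neq0$, then $(a+mD)^2>0$ for some $m\in\bbZ$, and $T$ has finite order on $\Pic(Y)$. This is excluded. If $a$ is effective, the moving part of $|a|$ is nef and also has a finite orbit. It is therefore orthogonal, and hence proportional, to $D$. By \eqref{eq:sakai} it is zero.

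Let $Z_+$ and $Z_-$ be effective divisors without common components and disjoint from $D$. Then $Z_\pm^2\leq0$ and $Z_+\cdot Z_-\geq0$. So $(Z_+-Z_-)^2\geq0$ forces $Z_\pm^2=0$. In that case $Z_\pm$ is proportional to $D$, and it vanishes by \eqref{eq:sakai}.
\end{proof}

Let $\cB$ be the set of constant prime divisors along which there is no stable lattice.

\begin{lemma}\label{lem:bundle}
The set $\cB$ is finite, and each of its curves is a component of $D$ or is disjoint from $D$. There is a vector bundle $\cE\subset M$ on $Y_K$ that is preserved outside $\cB$ by $\Theta$, and also by $\Theta^{-1}$ in the difference cases.
\end{lemma}

\begin{proof}
Along almost every constant prime divisor the standard lattice is stable, so $\cB$ is finite. It is permuted by $T$, because $\bT$ commutes with $\Theta$. By Lemma \ref{lem:periodic} its curves are orthogonal to $D$, which gives the first assertion. Along the constant prime divisors outside $\cB$ we choose stable lattices, almost all standard.

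Let $Z$ be a non-constant prime divisor. Its class has $h^0\geq2$, so the $T$-orbit of this class is infinite by Lemma \ref{lem:periodic}.

In case (D), the non-constant $Z$ without a stable lattice form a finite $T$-invariant set. This set is therefore empty.

In the difference cases, $Z$ has an infinite $\theta$-orbit. Indeed, a surface in $Y\times C$ that dominates $C$ and is invariant under a power of $\mathrm{id}\times\tau$ is a product with $C$. So we can define $L_Z^\pm$ as in \eqref{eq:pm}. The orbits on which $L^+\neq L^-$ are finite in number and are permuted by $T$. Since $\theta$ acts trivially on $\Pic(Y_K)$, the class of a divisor in such an orbit would have a finite $T$-orbit. So there are no such orbits, and we put $\cE_Z=L_Z^+=L_Z^-$.
\end{proof}

\begin{lemma}\label{lem:pole}
The set $\cB$ contains a component of $D$.
\end{lemma}

\begin{proof}
Suppose not. Then the curves $Z_i$ of $\cB$ have a negative definite intersection matrix. We shall deduce that essential functions have bounded degree.

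\emph{Step 1.} The sections of a vector bundle over $Y_K\setminus\bigcup Z_i$ form a finite-dimensional space. To see this, fix a divisor $H$, and let $g$ be a function with
\[
 \operatorname{div}(g)+H=\Delta-\sum n_iZ_i,
\]
where $\Delta$ is effective and contains no $Z_i$. Then $-\sum_i n_iZ_i\cdot Z_j\leq H\cdot Z_j$ for all $j$. The matrix $(-Z_i\cdot Z_j)$ is positive definite with non-positive entries off the diagonal, so its inverse has non-negative entries. Hence the $n_i$ are bounded above, as required.

Apply this to $\cE$ and to its dual, each twisted by a sufficiently ample constant divisor. We obtain finite-dimensional $K$-subspaces $P\subset M$ and $P'\subset M^\vee$ that are stable under $\Theta$ and span $M$ and $M^\vee$ over $F(C)$. Let $P''$ be the $K$-dual of $P'$. Then there is an embedding
\begin{equation}\label{eq:embed}
 M\subset P''\otimes_KF(C)
\end{equation}
that commutes with $\Theta$.

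\emph{Step 2.} Put $P_n=\bT^nP$. Let $H_n$ be the $F$-space of $K$-linear maps $P_n\to M$ that commute with $\Theta$. Let $\gamma_1,\dots,\gamma_l$ be a $k$-basis of the space of such maps $P_n\to P''$. They are independent over $K$, because the field of $\theta$-constants of $K$ is $k$. So $l\leq\dim P\cdot\dim P''$.

Every element of $H_n$ has the form $\sum c_i\gamma_i$ with $c_i\in F$. Indeed, by \eqref{eq:embed} its value at a general point of $Y(k)$ lies in the span of the $\gamma_i$. So it is a combination of them over $F(C)$, and the coefficients are $\theta$-constant.

The subspace \eqref{eq:embed} is defined by linear equations independent of $n$, and the $\gamma_i$ are defined over $k(C)$. Clearing denominators and comparing coefficients on $C$, we see that $H_n$ is defined by linear equations of bounded height in $c_1,\dots,c_l$. By (H3), it has a basis of bounded height.

\emph{Step 3.} Let $(e_j)$ be a $K$-basis of $P$, and let $W$ be the $\Omega$-span of the vectors $\gamma(e_j)$ with $\gamma\in H_0$. It is finite-dimensional and contains the $e_j$. Since $H_n=\bT^nH_0\bT^{-n}$, the space $\bT^nW$ is spanned by the vectors $\gamma(\bT^ne_j)$, where $\gamma$ runs over the basis of Step 2. The vectors $\gamma_i(\bT^ne_j)\in P''$ have coordinates in $k(C)$. Applying a fixed left inverse of \eqref{eq:embed}, we find that $\bT^nW$ contains the rows of an invertible matrix $V/Q$ with $h(V,Q)$ bounded.

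Let $f\in F\setminus k$ be essential. By Lemma \ref{lem:recover}, $\deg T^nf$ is bounded. There are only finitely many nef classes of bounded degree, so the class of the polar divisor of $f$ has a finite $T$-orbit. It has $h^0\geq2$, which contradicts Lemma \ref{lem:periodic}.
\end{proof}

In the next two sections we work in the neighbourhood of $D$ obtained by removing the curves of $\cB$ that are disjoint from $D$. We also write $D$ for $D_K$.

\subsection{Proof of Theorem \ref{thm:type} for difference spectral problems}
In this section, we extract a line bundle on $D$ from the leading part of $\Theta$. For a sheaf $\cS$, we write $\cS^\theta$ for its base change by $\theta:K\to K$. A semilinear map from $\cS$ is then a linear map from $\cS^\theta$.

Apply Lemma \ref{lem:slope} to $\Theta$ over the completion along each $D_i$, with a local equation $t_i\in F$. If all the slopes $\mu$ along $D_i$ vanish, then $\Lambda_0+\Theta\Lambda_0+\dots+\Theta^{e-1}\Lambda_0$ is stable. So by Lemma \ref{lem:pole} some slope is non-zero.

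Replace $\Theta$, $\theta$ and $\delta$ by $\Theta^e$, $\theta^e$ and $e\delta$, for a suitable non-zero integer $e$ that may be negative. Then we can choose the lattices of $\cE$ along the $D_i$ and integers $s_i$ so that:
\begin{itemize}
\item $t_i^{s_i}\Theta$ preserves the lattice along $D_i$ and is not nilpotent modulo $t_i$;
\item $c=\max_i s_i/m_i$ is a positive integer.
\end{itemize}
Since $\cE$ is reflexive, we have $\Theta\cE\subset\cE(cD)$ near $D$. Put $\cE_D=\cE|_D$, where $D$ carries its possibly non-reduced scheme structure. The powers of $\Theta$ induce linear maps
\begin{equation}
 \Phi_n:\cE_D^{\theta^n}(-ncD)\longrightarrow\cE_D,\qquad n\geq1,
\end{equation}
whose images decrease with $n$.

Let $r_i$ be the rank of $\Phi_n$ at the generic point of the reduced curve $D_i$, for large $n$. We claim that, for large $n$, the rank is $r_i$ at \emph{every} point of $D_i$. Pull back to the normalization of $D_i$, and let $\cS_i$ be the saturation of the image. It is a subbundle of rank $r_i$, independent of $n$. The map
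\[
 \Phi_1:\cS_i^\theta(-cD)\longrightarrow\cS_i
\]
is generically bijective. Its source and target have the same degree, because $D\cdot D_i=0$. So it is bijective everywhere. Therefore $\Phi_n$ has rank at least $r_i$ at every point, and the claim follows.

Since $D$ is connected, all the $r_i$ are equal to one number $r$. It is positive, because $s_i=cm_i$ for some $i$. For large $n$ the map $\bigwedge^{r+1}\Phi_n$ vanishes on $D_{\rm red}$. A composition of sufficiently many such maps vanishes on $D$, so $\bigwedge^{r+1}\Phi_n=0$ on $D$ for all larger $n$ beyond some bound. The minors of size $r$ generate the unit ideal. Hence, for large $n$, the image of $\Phi_n$ is a subbundle of rank $r$ of $\cE_D$. These subbundles are nested, so they are all equal to one subbundle $\cS$. Then $\Phi_1$ maps $\cS^\theta(-cD)$ onto $\cS$, and $\cL=\det\cS$ satisfies
\begin{equation}\label{eq:key}
 \cL^\theta\cong\cL\otimes\cO(rcD)|_D.
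\end{equation}

The line bundle $\cL$ is a $k(C)$-point of the Picard scheme of $D$. After translation by a $k$-point, it is a rational map $\psi_0$ from $C$ to $J$. Writing both groups additively, we obtain from \eqref{eq:key}
\begin{equation}
 \psi_0(p+\delta)=\psi_0(p)+rc\,\nu .
\end{equation}
The set where $\psi_0$ is undefined is finite and invariant under translation by $\delta$. So $\psi_0$ is regular on $\bbG$, and we may assume that $\psi_0(0)=0$. The identity $\psi_0(p+p')=\psi_0(p)+\psi_0(p')$ holds for $p'\in\bbZ\delta$, which is Zariski dense in $\bbG$. Hence $\psi_0$ is a homomorphism. It is non-zero, because $\nu$ has infinite order, and so it is an isogeny. For the original $\delta$, the isogeny $\psi=e\psi_0$ satisfies $\psi(\delta)=rc\,\nu$. This proves part (a).\qed

\subsection{Proof of Theorem \ref{thm:type} for differential spectral problems}\label{sub:diff}
In this section, we suppose that the spectral problem is of kind (D) and that $J\neq\bbG_a$, and we show that $\nu$ would have finite order. Note that $D$ is now reduced and has at most nodes.

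Take a cyclic vector $v\in M$, with $\Theta^Nv=\sum_{j=1}^Na_j\Theta^{N-j}v$, and put
\[
 s_i=\max_j\{0,\,-\ord_{D_i}(a_j)/j\}.
\]
Adjoin a root of a local equation $t_i\in F$ of $D_i$. The vectors $(t_i^{s_i}\Theta)^jv$, $0\leq j<N$, then span a lattice preserved by $t_i^{s_i}\Theta$. If $s_i>0$, the reduction of this operator is linear and is given by a companion matrix that is not nilpotent. So the pole order of $\Theta^n$ along $D_i$, measured on any lattice, is $ns_i+O(1)$. By Lemma \ref{lem:pole} the rational number $c=\max s_i$ is positive. Since $\cE$ is reflexive, there is a constant $c_0$ such that
\begin{equation}\label{eq:rate}
 \Theta^n\cE\subset\cE(\lfloor nc+c_0\rfloor D)\qquad\text{near } D,\text{ for all } n\geq0.
\end{equation}

We make $c$ integral on a covering. Let $Y_1\to Y$ be the blow-up of the node if $D$ is an irreducible nodal curve, and the identity otherwise. The reduced preimage $\Delta$ of $D$ has simple normal crossings. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite flat morphism $\pi:Y'\to Y_1$ over $k$, with $Y'$ smooth, such that the pull-back of each component of $\Delta$ is divisible by the denominator of $c$. Let $\rho:Y'\to Y$ be the composite. Then $D'=c\rho^*D$ is an integral divisor. Its support is the reduced curve $\Gamma=\pi^{-1}(\Delta)$, and it has degree zero on every component of $\Gamma$.

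Let $w\in k(Y')$ be a local equation of $D'$. By \eqref{eq:rate} and the Leibniz rule, the powers of $w\Theta$ are bounded along each component of $\Gamma$. Along these components, replace the lattice of $\rho^*\cE$ by the lattice generated by its images under all $(w\Theta)^n$. We get a vector bundle $\cE'$ with $\Theta\cE'\subset\cE'(D')$ near $\Gamma$. Since $w$ vanishes on $\Gamma$, the induced map
\[
 \Phi:\cE'|_\Gamma\longrightarrow\cE'(D')|_\Gamma
\]
is linear. It is not nilpotent on a component that dominates a curve $D_i$ with $s_i=c$; otherwise the pole order of $\Theta^n$ along $D_i$ would grow at a rate less than $c$. Every connected component of $\Gamma$ contains such a component, because $\pi$ is open and closed and $\Delta$ is connected.

So on each connected component of $\Gamma$, some coefficient of the characteristic polynomial of $\Phi$ is a non-zero section of $\cO(jD')$ with $j\geq1$. This line bundle has degree zero on every irreducible component. By connectedness the section vanishes nowhere. Hence $\rho^*\cO(lD)$ has a nowhere vanishing section $\sigma$ on $\Gamma$ for some $l\geq1$.

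Lift $\sigma$ over affine open subsets of $Y_1$ and take norms under $\pi$. The value of the norm at a point of $\Delta$ is the product of the values of $\sigma$ above it, with multiplicities. So these norms glue to a trivialization on $\Delta$ of the pull-back of $\cO(l\deg(\pi)D)$. It is constant along the exceptional curve, if there is one, and so it descends to $D$. Thus $\nu$ has finite order, which is a contradiction. This proves part (b).\qed

\section{Concluding remarks}\label{sec:remarks}
We have shown that a genuine Lax pair forces a second-order birational equation into Sakai's classification, unless the equation is linearizable or preserves a Halphen pencil. We have also shown that the surface determines the spectral group up to isogeny, and the spectral shift up to commensurability. Whatever method is used to construct Lax pairs, including the reduction method of \cite{JN}, it has to begin with an elliptic spectral curve in order to reach the elliptic Painlev\'e equation.

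These are necessary conditions; for the existence of Lax pairs we rely on the constructions cited in the introduction. Isospectral Lax pairs, for which $\theta$ is the identity, are not covered.

Two questions remain open. The first is whether the spectral group is an invariant of the equation in higher order as well. Theorem \ref{thm:growth} is available there, but we have no substitute for the curve $D$. The second is to list all genuine Lax pairs of a given discrete Painlev\'e equation. By Lemma \ref{lem:bundle}, each of them gives a one-parameter family of vector bundles on the Sakai surface, and \eqref{eq:key} is a first constraint on such a family.

\end{document}
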